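\documentclass[aps,pre,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{algpseudocodex}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathsf{E}}

\begin{document}

\title{Algorithm for generating hierarchical crack networks with prescribed distributions of cell area, circularity, and number of sides}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Artificial analogues of the hierarchical crack patterns in dried films are needed to predict the properties of crack-templated transparent electrodes. Existing algorithms postulate a growth rule, and the distributions they produce agree with the measured ones only in part. This paper solves the inverse problem for networks with rectangular cells. Cells with the desired statistics are merged into ever larger domains, and the merging is reversed to obtain the growth rule. It is proved that all cracks then meet in right-angled $T$-junctions and that any joint density of cell area and circularity (below $\pi/4$) is reproduced exactly, for any number of crack generations. Any distribution of the number of sides on $\{4,\dots,8\}$ with mean 6 can be imposed at the same time, to any accuracy. In general, this range cannot be widened, and the edge lengths cannot be chosen freely as well. For a solvable family of networks, the distributions of edge lengths and of the number of sides are obtained in quadratures. The input of the algorithm can be measured on still images. All results are analytical.
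\end{abstract}

\maketitle

\section{Introduction\label{sec:intro}}

Metal deposited into the cracks of a dried film forms a network that can serve as a transparent electrode~\cite{Cama2025}. To predict the properties of such an electrode, one needs artificial networks whose statistics agree with those of the template. Many templates are hierarchical. A crack divides a domain into parts that subsequently crack independently, it ends on older cracks at right angles ($T$-junctions), and the resulting cells mostly have four corners~\cite{Bohn2005,Bohn2005a}.

Phenomenological generators of planar networks are of two kinds. Those of the first kind postulate a rule of division, and the statistics of the cells follow from the rule. Examples are the STIT (iteration-stable) tessellation~\cite{Nagel2005}, its rectangular version known as the Mondrian process~\cite{Roy2008}, iterative cell division~\cite{Cowan2010}, and the model of Ref.~\onlinecite{Hafver2014}. Whole-plane versions exist for several classes of rules~\cite{Schreiber2013,Martinez2023}. Where the cell statistics are known explicitly, they leave little freedom; for instance, the sides of a Mondrian cell are independent and exponential. Other rules are explored by simulation~\cite{Leon2020,Vazquez2026}. Generators of the second kind take cell sizes as input, but they do not produce a hierarchy of $T$-junctions. Laguerre tessellations can have given cell areas~\cite{Bourne2020}, and grids built from two renewal processes have independent widths and heights with given distributions~\cite{Hirsch2018}.

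Tarasevich, Eserkepov, and Burmistrov~\cite{Tarasevich2026} compared three hierarchical generators with real films using five distributions: angles, edge lengths, cell areas, numbers of sides, and circularities. Their two tessellations gave realistic numbers of sides but missed the right angles. Their crack growth model gave the right angles and was the best of the three. However, its distributions of area, circularity, and number of sides were too narrow, and it had almost no short edges. The authors concluded that none of the generators reproduces all the properties, and that identifying the parameters of the growth model would require video recordings. Their subsequent work concerns the identification of crack generations in an image~\cite{Tarasevich2026a}.

The present work addresses two questions. The first is how to derive the growth rule from the distributions that it should produce. We answer it for networks with rectangular cells, and obtain a generator that combines exact right angles with prescribed distributions of area, circularity, and number of sides. We are not aware of an earlier hierarchical generator with this property. The second question is how much can be prescribed at all. We show that, among networks of rectangles, our class of side-number distributions is the largest one compatible with every cell geometry.

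The main tool is the time reversal of a merging process. This idea is known for fragmentation without geometry~\cite{Berestycki2007}, and a similar reversal underlies generative diffusion models~\cite{Sohl2015}. Here, the merged pieces must also fit together in the plane. We ensure this by conditioning them on the length of their common side.

Section~\ref{sec:methods} defines the characteristics of a network and the algorithm. The results are stated in Sec.~\ref{sec:results} and discussed in Sec.~\ref{sec:conclusion}. Appendix~\ref{sec:app} gives the details of the algorithm, and Appendix~\ref{sec:proofs} contains the proofs.

\section{Methods\label{sec:methods}}

\subsection{Networks and their characteristics}

A network is \emph{hierarchical} if it is produced by successive divisions of domains, each new crack spanning the domain in which it arises. Except in Proposition~\ref{prop:wavy}, the cracks are horizontal or vertical, so every domain is a rectangle of some width $x$ and height $y$. The final domains are the \emph{cells}. An \emph{edge} is a piece of a crack between consecutive junctions; its length is denoted by $e$. The \emph{number of sides} $N$ of a cell is the number of edges on its boundary. To avoid confusion, the four geometric sides of a rectangle are called \emph{walls}. The \emph{trace} on a wall of a domain is the set of points at which cracks inside the domain end on that wall. Each crack has two \emph{faces}, and each face carries a trace.

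Angular brackets denote averages over the cells or edges in a square whose size tends to infinity, and $\E$ denotes expectation. If all junctions are of $T$-type, each is a corner of exactly two cells. In a stationary network there are then two junctions and three edges per cell, so that
\begin{equation}\label{eq:Euler}
\langle N\rangle=6,\qquad 3\langle e\rangle=\langle x+y\rangle .
\end{equation}

The circularity of a cell with area $A$ and perimeter $C$ is $Q=4\pi A/C^2$. For a rectangle, $Q\leqslant\pi/4$, and the lengths of the walls are
\begin{equation}\label{eq:invert}
\frac12\sqrt{\frac{\pi A}{Q}}\left(1\pm\sqrt{1-\frac{4Q}{\pi}}\right).
\end{equation}
We assign these two lengths to $x$ and $y$ by a fair coin toss. In this way, a joint density of $(A,Q)$ on $(0,\infty)\times(0,\pi/4)$ is converted into a density $\psi(x,y)$, which we call the \emph{target}. The mean area and mean perimeter of the target are assumed finite throughout.

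\subsection{Merging of domains}

The construction starts from a \emph{tile}, that is, a random rectangle containing a finite hierarchical network. A tile is \emph{admissible} if it satisfies two conditions.
\begin{enumerate}
\item[(T1)] Its width, height, area, and number of cells have finite means, and all its internal junctions are of $T$-type.
\item[(T2)] Its size $(x,y)$ has a density $\psi_0$. For each wall, the mean counting measure of the triples $(u,x,y)$, where $u$ runs over the trace on that wall, also has a density.
\end{enumerate}
The basic choice is the \emph{single-cell tile}, an uncracked rectangle with $\psi_0=\psi$. It is admissible because its traces are empty. A second choice is described in Appendix~\ref{subsec:patch}.

Fix an even number $M\geqslant0$ and distributions $\pi_1,\dots,\pi_M$ on $\{1,2,\dots\}$ with finite means $k_1,\dots,k_M$. Tiles are \emph{blocks of level} 0. For odd $n\leqslant M$, a block of level $n$ is built as follows.
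\begin{enumerate}
\item Draw $y$ from the height distribution of the blocks of level $n-1$. Independently, draw $K$ from $\pi_n$.
\item Draw $K$ independent blocks of level $n-1$, each conditioned to have height $y$.
\item Place them side by side. The $K-1$ segments between them are the cracks of level $n$.
\end{enumerate}
For even $n$, the roles of width and height are interchanged. Let $\psi_n(x,y)$ be the density of the size of a block of level $n$. For odd $n$, the height distribution does not change, and the conditional density of the width is
\begin{equation}\label{eq:merge}
\psi_n(x|y)=\sum_{k\geqslant1}\pi_n(k)\,\bigl[\psi_{n-1}(\cdot\,|y)\bigr]^{*k}(x),
\end{equation}
where $*k$ denotes the $k$-fold convolution.

Finally, the plane is filled with independent horizontal rows. Their heights form a stationary renewal sequence with density
\begin{equation}\label{eq:rows}
\rho(y)=\frac{\int x\,\psi_M(x,y)\,dx}{\iint x\,\psi_M(x,y')\,dx\,dy'}.
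\end{equation}
A row of height $y$ is a stationary renewal sequence of blocks of level $M$ conditioned on this height. The weight $x$ in Eq.~\eqref{eq:rows} compensates for the fact that a row of wide blocks contains fewer of them per unit length. Cracks between the blocks of a row have level $M+1$. Cracks between rows have level $M+2$ and are called primary.

\subsection{Rule of crack growth}

Reversing the order of the steps turns merging into cracking. The primary cracks appear first, followed by those of levels $M+1$, $M$, and so on. By Bayes' formula, a domain of odd level $n$ and size $x\times y$ is divided into $k$ pieces of widths $x_1,\dots,x_k$, with $x_1+\dots+x_k=x$, according to the density
\begin{equation}\label{eq:rule}
\frac{\pi_n(k)}{\psi_n(x|y)}\prod_{i=1}^k\psi_{n-1}(x_i|y)
\end{equation}
with respect to $dx_1\cdots dx_{k-1}$. The case $k=1$ means that the domain does not crack at this step. For even $n$, $x$ and $y$ are interchanged.

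Given their sizes, the pieces are independent blocks of level $n-1$. Thus, Eq.~\eqref{eq:rule} is a growth rule of the usual kind: each domain cracks independently of the others, in a way that depends only on its size and on the time step. It generates the same random network as the merging.

A convenient special case is \emph{geometric branching},
\begin{equation}\label{eq:geom}
\pi_n(k)=q(1-q)^{k-1},\qquad 0<q<1 .
\end{equation}

\section{Results\label{sec:results}}

We begin with the angles, areas, and circularities.

\begin{theorem}\label{th:cells}
For any admissible tile and any $M,\pi_1,\dots,\pi_M$, the network is hierarchical, stationary, and ergodic. With probability one, all its junctions are right-angled $T$-junctions. For any function $\Phi\geqslant0$ of a tile, the sum of $\Phi$ over the tiles, per unit area, equals $\E\Phi/\E(\text{area of a tile})$.

In particular, with single-cell tiles, the joint distribution of area and circularity is exactly the target one.
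\end{theorem}

For $M=0$, the network is a brickwork and the statement is elementary. The content of the theorem is that any number of generations, with any branching, can be inserted without changing the cell statistics. With geometric branching and single-cell tiles, the primary cracks carry a fraction $q^{M/2}\langle x\rangle/\langle x+y\rangle$ of the total crack length, which vanishes as $M$ grows.

The number of sides can be imposed in addition, by using larger tiles.

\begin{theorem}\label{th:sides}
Let the target $\psi$ be continuous almost everywhere (a histogram, for example). Let $p=(p_4,\dots,p_8)$ be any distribution with mean 6, and let $m$ be a positive multiple of 12. There is an explicit admissible tile such that, for any $M,\pi_1,\dots,\pi_M$, the network has the following properties:
(i) all junctions are right-angled $T$-junctions;
(ii) the joint distribution of area and circularity is exactly the target one;
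(iii) the distribution of $N$ differs from $p$ by at most $3/m$ in total variation.
\end{theorem}

Thus, four of the five distributions studied in Ref.~\onlinecite{Tarasevich2026} are controlled at once. The next result shows why one cannot ask for more in general. It applies to every network of rectangles, however it is generated.

\begin{theorem}\label{th:limit}
Consider a network of rectangles with $T$-junctions only, in which all walls of cells have lengths in $[1,1+\eta]$, where $0<\eta<1$. Then $4\leqslant N\leqslant8$ for every cell, and every cell with $N\geqslant7$ has an edge of length at most $\eta$. If the network is stationary and ergodic, the fraction of such edges is at least $(p_7+p_8)/6$, where $p_j$ is the fraction of cells with $j$ sides.
\end{theorem}

Together with Eq.~\eqref{eq:Euler}, this shows that the class of distributions $p$ in Theorem~\ref{th:sides} is the largest one that is attainable for every target. It also shows that the edge lengths are constrained by the other characteristics in more ways than through their mean.

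We now return to single-cell tiles. For them, the two remaining distributions are not prescribed but can be calculated. The number of cracks of level $n$ per cell is
\begin{equation}\label{eq:w}
w_n=\frac{k_n-1}{k_1\cdots k_n}\quad(n\leqslant M),\qquad w_{M+1}=\frac1{k_1\cdots k_M},
\end{equation}
and these numbers add up to one. The length $L_n$ of such a crack is distributed as the height (odd $n$) or width (even $n$) of a block of level $n-1$. Let $v_n(a,\ell|L)$ be the probability that the trace on the corresponding wall of this block avoids $(a,a+\ell)$, given that the wall has length $L$. Let $v_\infty(\ell)$ be the probability that the trace on one face of a primary crack avoids a fixed interval of length $\ell$. We write $t_+=\max(t,0)$ and denote the width of a block of level $M$ by $x_M$.

\begin{theorem}\label{th:edges}
With single-cell tiles,
\begin{multline}\label{eq:edges}
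3\langle(e-\ell)_+\rangle=\sum_{n=1}^{M+1}w_n\,\E\!\int_0^{(L_n-\ell)_+}\!v_n(a,\ell|L_n)^2\,da\\
+w_{M+1}\,\E x_M\;v_\infty(\ell)^2 .
\end{multline}
The second derivative with respect to $\ell$ gives three times the distribution of edge lengths. For every target and every branching, the fraction $F(\ell)$ of edges not longer than $\ell$ satisfies
\begin{equation}\label{eq:short}
F(\ell)\geqslant\frac{\ell}{9\langle e\rangle}\qquad\text{for }0<\ell\leqslant\tfrac32\langle e\rangle .
\end{equation}
\end{theorem}

Hence, the depletion of short edges found for the growth model of Ref.~\onlinecite{Tarasevich2026} cannot occur here, even if all cells are nearly identical.

The formulas become explicit when $\psi(x,y)=f(x)f(y)$, with an arbitrary density $f$, and the branching is geometric. For $0<s\leqslant1$, define a function and a measure by
\begin{equation}\label{eq:h}
h_s=\sum_{j\geqslant1}(1-s)^{j-1}f^{*j},\qquad H_s=\sum_{j\geqslant0}(1-s)^jf^{*j},
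\end{equation}
where $f^{*0}$ is the unit mass at zero. For $L=a+\ell+b$, put
\begin{multline}\label{eq:P}
P^{s}_j(a,\ell,b)=\frac{(1-s)^j}{h_s(L)}\int_{[0,a]}\!H_s(du)\int_{[0,b]}\!H_s(du')\\
\times\int_{a<t_1<\dots<t_j<a+\ell}\;\prod_{i=0}^jf(t_{i+1}-t_i)\,dt_1\cdots dt_j ,
\end{multline}
with $t_0=u$ and $t_{j+1}=L-u'$. Let $P_j^\infty(\ell)$ be the probability that a stationary renewal process with gap density $f$ has $j$ points in an interval of length $\ell$. Set $s_n=q^{\lfloor n/2\rfloor}$.

\begin{theorem}\label{th:solvable}
For single-cell tiles with $\psi=f(x)f(y)$ and geometric branching, the following holds.

(a) The length $L_n$ has density $s_nh_{s_n}$. In Eq.~\eqref{eq:edges}, $v_n(a,\ell|L)=P_0^{s_n}(a,\ell,L-a-\ell)$ and $v_\infty=P_0^\infty$.

(b) Take independent variables $x$, $y$, and $T_n^\pm$, $n=1,\dots,M$. Here $x$ and $y$ have density $f$, while $T_n^\pm$ is zero with probability $q$ and otherwise has density $s_{n+1}h_{s_{n+1}}$. Then $N$ is distributed as $4+V^-+V^++W^-+W^+$, where the four counts are conditionally independent given these variables and have the following distributions.
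\begin{itemize}
\item For $V^\pm$, let $n$ be the least odd index with $T_n^\pm>0$, or $n=M+1$ if there is none. Then $V^\pm=j$ with probability $P_j^{s_n}(a,y,b)$, where $a$ and $b$ are the sums of $T_i^-$ and of $T_i^+$ over even $i<n$.
\item For $W^\pm$, let $n$ be the least even index with $T_n^\pm>0$. Then $W^\pm=j$ with probability $P_j^{s_n}(a,x,b)$, where the sums are now over odd $i<n$. If there is no such index, the probability is $P_j^\infty(x)$.
\end{itemize}
\end{theorem}

For exponential $f$, the traces are Poisson processes, and the algorithm is a discrete-time analogue of the Mondrian process. Theorem~\ref{th:solvable} extends this solvable case to every density of wall lengths with a finite mean.

The inputs $\psi$ and $p$ are themselves histograms of the final pattern. The branching parameter can also be read from the final pattern, without assigning generations to the cracks.

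\begin{proposition}\label{prop:q}
For single-cell tiles, any target, and geometric branching, the fraction of faces of finite cracks that carry an empty trace differs by at most $q^M$ from
\begin{equation}\label{eq:q}
\frac{1+q^2}{1+q+q^2}.
\end{equation}
This function decreases strictly from $1$ to $2/3$ on $0<q<1$.
\end{proposition}

Finally, the cracks need not remain straight.

\begin{proposition}\label{prop:wavy}
For any $\kappa\in[1,\sqrt2)$, the edges of any of the above networks can be replaced by smooth wavy curves without changing the junctions, angles, hierarchy, numbers of sides, or cell areas. Every edge length is multiplied by $\kappa$, and every circularity is divided by $\kappa^2$.
\end{proposition}

\section{Conclusion\label{sec:conclusion}}

We have derived a rule of hierarchical crack growth from the distributions that it is required to produce. In comparison with the generators of Ref.~\onlinecite{Tarasevich2026}: (i) right angles are obtained together with an exactly prescribed joint distribution of cell area and circularity; (ii) the distribution of the number of sides can be prescribed at the same time, within the largest class compatible with all rectangular geometries; (iii) in the basic version of the algorithm, short edges are always present, and all five distributions are known exactly for a family indexed by an arbitrary density; (iv) calibration uses only the final pattern.

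The results have definite limits. No simulations or comparisons with images were performed. The cells are rectangles or wavy rectangles, so the network has two preferred directions. Any part of a measured histogram with $Q>\pi/4$ or $N=3$ is out of reach. Cells with $N>8$ occur for broad targets, but their frequency is not prescribed. The tile of Theorem~\ref{th:sides} contains $m^3$ cells of similar size and only two crack generations, so that the deeper hierarchy lies above the scale of the tile. That theorem is therefore primarily a statement of compatibility, and the single-cell version is better suited to small samples.

Two problems remain open. One is to describe all pairs of edge-length and side-number distributions that are compatible with a given target. The other is to extend the merging step to cells with three or five corners, for which matching the length of the common wall is no longer sufficient.

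\appendix

\section{Details of the algorithm\label{sec:app}}

\subsection{Generation of a sample}

In a stationary renewal sequence, the interval containing the origin is drawn with probability proportional to its length, and the origin is uniform in it. The other intervals are independent and unbiased. The following procedure returns the exact restriction of the infinite network to a window, so there are no boundary effects.

\begin{algorithmic}[1]
\Require Tile, $M$, $\pi_1,\dots,\pi_M$, window
\Function{Divide}{$D,n$}
  \If{$n=0$}
    \State Fill $D$ with a tile conditioned on the size of $D$
  \Else
    \State Split $D$ according to Eq.~\eqref{eq:rule}
    \For{each piece $D'$}
      \State \Call{Divide}{$D',n-1$}
    \EndFor
  \EndIf
\EndFunction
\State Compute $\psi_1,\dots,\psi_M$ by Eq.~\eqref{eq:merge}
\State Cover the window with rows using Eq.~\eqref{eq:rows}
\For{each row, of height $y$}
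  \State Cut it by a stationary renewal sequence with density $\psi_M(x|y)$
  \For{each domain $D$ that meets the window}
    \State \Call{Divide}{$D,M$}
  \EndFor
\EndFor
\end{algorithmic}

\subsection{Tile with prescribed numbers of sides\label{subsec:patch}}

\paragraph{Decomposition of $\psi$.}
Replace $\psi$ on each dyadic square of side $2^{-j}$ by its infimum over that square. As $j$ grows, these step functions increase to $\psi$ almost everywhere, and their increments are nonnegative step functions. Hence, $\psi$ is a countable mixture of uniform densities on rectangles $I\times J$. After subdividing the rectangles adjacent to the axis $x=0$, we may assume that $\sup I\leqslant2\inf I$.

\paragraph{Decomposition of $p$.}
For a periodic binary word $(b_c)$, put
\begin{equation}\label{eq:word}
N_c=6+b_{c-1}+b_{c+1}-2b_c .
\end{equation}
Five words give the following frequencies of the values of $N_c$:
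\[
\begin{array}{c|ccccc}
\text{period}&4&5&6&7&8\\\hline
0&0&0&1&0&0\\
01&1/2&0&0&0&1/2\\
0011&0&1/2&0&1/2&0\\
001&1/3&0&0&2/3&0\\
011&0&2/3&0&0&1/3
\end{array}
\]
The distributions on $\{4,\dots,8\}$ with mean 6 are nonnegative vectors obeying two linear equations. Their extreme points thus have at most two nonzero entries, and they are precisely the five rows of the table. Therefore, $p$ is a mixture of these rows.

\paragraph{Construction.}
\begin{enumerate}
\item Draw $I\times J$ and, independently, one of the five words, with the weights of the two mixtures. Let $\alpha$ be the frequency of the letter 1 in the word.
\item Split $I$, from left to right, into intervals $I_1$, $I_*$, $I_0$ with relative lengths $\alpha(1-1/m)$, $1/m$, and $(1-\alpha)(1-1/m)$.
\item Draw independent widths $X_1,\dots,X_{m^2}$. The first $m$ are uniform on $I_*$. For $c>m$, $X_c$ is uniform on $I_{b_c}$. Since 12 divides $m^2-m$, a whole number of periods of the word is used.
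\item Draw independent heights $Y_1,\dots,Y_m$, uniform on $J$, and stack $m$ rows with these heights. In row $i$, place cells of widths $X_i,\dots,X_{m^2},X_1,\dots,X_{i-1}$, in this order.
\end{enumerate}
All rows have the same total width, so the result is a rectangle. It is hierarchical, since the horizontal cracks can be drawn first.

\section{Proofs\label{sec:proofs}}

\subsection{Theorem~\ref{th:cells}}

\paragraph{Mean values.}
Let $\Phi_n$ be the sum of $\Phi$ over the tiles in a block of level $n$. In a merging step, the common height (or width) is drawn from its own marginal distribution. Each piece therefore has the unconditioned distribution of a block of level $n-1$, and it is independent of $K$. Hence,
\begin{equation}\label{eq:Wald}
\E\Phi_n=k_n\E\Phi_{n-1}=k_1\cdots k_n\,\E\Phi .
\end{equation}
In particular, the mean area and the mean number of cells of a block are finite. Each step multiplies the mean of one dimension by $k_n$ and preserves the other, so these means are finite too.

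Let $(x_M,y_M)$ be the size of a block of level $M$. A row of height $y$ carries $\E(\Phi_M|y)/\E(x_M|y)$ per unit length. Averaging with the density~\eqref{eq:rows} gives $\E\Phi_M/\E x_M$. The mean height of a row is $\E(x_My_M)/\E x_M$. The mean sum of $\Phi$ per unit area is thus $\E\Phi_M/\E(x_My_M)$. Applying Eq.~\eqref{eq:Wald} to $\Phi$ and to the area gives the stated ratio. By stationarity, it does not matter whether a tile is counted at its own position or at that of its block.

\paragraph{Ergodicity.}
The rows, with their contents, are independent identically distributed marks of a stationary renewal process, and each row is horizontally stationary. The network is therefore stationary. Its vertical translations form a flow built over a Bernoulli shift, which is ergodic, so every translation-invariant event has probability 0 or 1. By the spatial ergodic theorem~\cite{Daley2008}, averages over growing squares converge almost surely to the mean values found above. For single-cell tiles, take $\Phi$ to be the indicator of a set of sizes, and divide by the result for $\Phi=1$.

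\paragraph{Junctions.}
We first check that (T2) holds at all levels. Let $n$ be odd, and condition on $K$ and $y$. A trace point of the new block that comes from piece $i$ is obtained from a pair $(u,x_i)$ of that piece by adding sums of the widths of the other pieces. These widths are independent of piece $i$, so the existence of a density is preserved. A trace point due to a new crack gives the pair $(x_1+\dots+x_i,\;x_1+\dots+x_K)$ with $i<K$, which also has a density. The case of even $n$ is symmetric.

Junctions inside tiles are of $T$-type by (T1). For any other junction, take the crack of highest level containing it. The junction is an interior point of this crack, because the ends of a crack lie on cracks of higher level. It is a right-angled $T$-junction unless it belongs to the traces on both faces. Given the length of the crack, these traces are independent. By (T2), their mean measures have no atoms, so almost surely they have no common point. For a primary crack, the two traces are independent stationary point processes, and the same conclusion holds.

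\subsection{Theorem~\ref{th:sides}}

Use the tile of Appendix~\ref{subsec:patch}, and condition on $I\times J$ and on the word. Extend $X_c$ periodically in $c$, and define $z_c$ by $z_1=0$ and $z_{c+1}-z_c=X_c$. In row $i$, the vertical cracks lie at $z_c-z_i$.

\paragraph{Admissibility.}
Cracks in rows $i$ and $i+1$ are aligned only if $z_d-z_c=X_i$ for some $c$ and $d$. Except on the boundary of the tile, this is a nontrivial linear relation between independent continuous variables, so it has probability zero. Each trace position is a proper partial sum of the $X_c$ or of the $Y_i$. Together with the total width and height, it has a density, which gives (T2). The means in (T1) are finite because those of $\psi$ are.

\paragraph{Cell sizes.}
The numbers of widths drawn from $I_1$, $I_*$, and $I_0$ are proportional to the lengths of these intervals. A uniformly chosen cell of the tile is therefore uniform on $I\times J$. Every tile has $m^3$ cells, so Theorem~\ref{th:cells} gives (i) and (ii).

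\paragraph{Numbers of sides.}
Call a cell \emph{regular} if its row index satisfies $2\leqslant i\leqslant m-1$ and its width index satisfies $m+2\leqslant c\leqslant m^2-1$. Such a cell does not touch the boundary of the tile, and its vertical walls contain no junctions other than its corners.

The junctions on the wall facing row $i+1$ correspond to the points $z_d$ in $(z_c+X_i,\,z_{c+1}+X_i)$. Since $X_i\in I_*$, we have $X_c<X_i$ exactly when $b_c=1$. Since $\sup I\leqslant2\inf I$, the sum of any two widths exceeds $X_i$. Consequently, $(z_c,z_c+X_i]$ contains $b_c$ of the points $z_d$, while $(z_c,z_{c+1}+X_i]$ contains $1+b_{c+1}$. The wall therefore carries $1+b_{c+1}-b_c$ junctions.

In the same way, the junctions facing row $i-1$ correspond to the points in $(z_c-X_{i-1},\,z_{c+1}-X_{i-1})$, and there are $1+b_{c-1}-b_c$ of them. Adding the four corners gives $N=N_c$, as defined in Eq.~\eqref{eq:word}.

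Now average over the word, and let $r_j$ be the fraction of cells that are regular and have $j$ sides. By the table, $r_j\leqslant p_j$. Also, $r_j$ is at most the actual frequency of $N=j$. Finally,
\[
\sum_jr_j=\frac{(m-2)(m^2-m-2)}{m^3}\geqslant1-\frac3m .
\]
The two distributions thus share a mass of at least $1-3/m$, which proves (iii).

\subsection{Theorem~\ref{th:limit}}

At each corner of a cell, exactly one of the two walls is the leg of the $T$-junction. Call that end of the wall \emph{closed}. At a closed end, the neighbor across the wall also has a corner.

Consider a wall with $c$ closed ends and $j\geqslant1$ junctions in its interior. Of its $j+1$ edges, $j-1+c$ are complete walls of neighboring cells, and each of these has length at least 1. The wall is shorter than 2, so $j\leqslant2-c$. This inequality also holds for $j=0$. The values of $c$ on the four walls add up to 4, so $N\leqslant4+(8-4)=8$.

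If $j\geqslant1$ and $j-1+c=1$, the remaining $j$ edges have total length at most $\eta$. In a cell without such short edges, every wall therefore has either $j=0$, or $j=1$ and $c=0$. At most two walls have $c=0$, so $N\leqslant6$. The last assertion follows because an edge borders two cells and there are three edges per cell.

\subsection{Theorem~\ref{th:edges}}

The mean-value calculation for Theorem~\ref{th:cells} also applies to functions of blocks of any level. It gives Eq.~\eqref{eq:w}, the distribution of $L_n$, and the length $w_{M+1}\E x_M$ of primary cracks per cell.

Slide an interval of length $\ell$ along the cracks. The measure of the positions in which it contains no junction is the sum of $(e-\ell)_+$ over the edges. The two faces of a crack are independent given its length, and they have the same distribution by reflection symmetry. The probability of finding no junction is thus $v^2$, where $v$ stands for $v_n$ or $v_\infty$. This proves Eq.~\eqref{eq:edges}.

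Let $S_r$ denote the right-hand side of Eq.~\eqref{eq:edges} with $v^2$ replaced by $v^r$. Put $\Lambda=\langle x+y\rangle$ and
\[
D=\langle(\ell-x)_++(\ell-y)_+\rangle,\qquad D'=\sum_nw_n\E(\ell-L_n)_+ .
\]
There is one finite crack per cell, so $S_0=\Lambda-\ell+D'$, and clearly $S_0\leqslant\Lambda$. The traces cut the faces of the cracks into the walls of the cells, so
\[
S_1=\langle(x-\ell)_++(y-\ell)_+\rangle=\Lambda-2\ell+D .
\]
Each face of a crack of length $L$ contains a wall of length at most $L$, whence $D'\leqslant D$. The Cauchy--Schwarz inequality applied to $1-v$ gives
\begin{align*}
S_2&\geqslant2S_1-S_0+\frac{(S_0-S_1)^2}{S_0}\\
&\geqslant\Lambda-3\ell+D+\frac{\ell^2-2\ell D}{\Lambda}\geqslant\Lambda-3\ell+\frac{\ell^2}{\Lambda},
\end{align*}
where the last step uses $\ell\leqslant\Lambda/2$. On the other hand, by Eq.~\eqref{eq:Euler},
\[
S_2=\Lambda-3\ell+3\int_0^\ell F(t)\,dt\leqslant\Lambda-3\ell+3\ell F(\ell).
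\]
Since $\Lambda=3\langle e\rangle$, this proves Eq.~\eqref{eq:short}.

\subsection{Theorem~\ref{th:solvable}}

\paragraph{Traces.}
Call an \emph{$s$-chain} a sequence of independent gaps with density $f$, whose number is geometric with parameter $s$. Its total length has density $sh_s$. Concatenating a geometric number, with parameter $q$, of independent $s$-chains gives a $qs$-chain.

We claim that, in a block of level $n$, each horizontal wall is a $q^{\lceil n/2\rceil}$-chain independent of the height, and each vertical wall is a $q^{\lfloor n/2\rfloor}$-chain independent of the width. This holds for $n=0$. Let $n$ be odd, and assume the claim for $n-1$. Conditioning on the common height does not affect the horizontal walls of the pieces. They are concatenated, which multiplies the parameter by $q$, and the result is independent of the height. A vertical wall of the new block is that of an end piece. It is independent of the width of this piece, of $K$, and of the other widths, whose distribution does not depend on the height. The case of even $n$ is symmetric.

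A face of a crack of level $n\leqslant M+1$ is thus an $s_n$-chain. A face of a primary crack is a stationary renewal process with density $f$. Given its length $L$, an $s$-chain has gaps $g_1,\dots,g_k$ with density $(1-s)^{k-1}\prod_if(g_i)/h_s(L)$. Summing over the points to the left and to the right of $(a,a+\ell)$ produces the two measures $H_s$. Hence, Eq.~\eqref{eq:P} is the probability of exactly $j$ points in that interval. This proves (a).

\paragraph{Ancestors of a cell.}
We follow the blocks containing a typical cell, as in the size-biasing of branching trees~\cite{Lyons1995}. Split the sum over the cells of a block according to the piece containing the cell, and normalize by Eq.~\eqref{eq:Wald}. At step $n$, the ancestor of the cell then has $l$ pieces before it and $r$ pieces after it with probability
\[
\frac{\pi_n(l+r+1)}{k_n}=q^2(1-q)^{l+r}.
\]
Given the ancestor, these pieces are independent blocks of level $n-1$ conditioned on the common dimension.

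Thus, $l$ and $r$ are independent, and each is zero with probability $q$ and otherwise geometric with parameter $q$. By the claim above, the extent of each piece in the direction of merging has density $s_{n-1}h_{s_{n-1}}$, whatever the common dimension. Since $qs_{n-1}=s_{n+1}$, the total extents before and after the ancestor are the independent variables $T_n^-$ and $T_n^+$.

The left wall of the cell lies on the crack created at the first odd step with $T_n^->0$, or at step $M+1$ if there is none. This crack extends below and above the cell by the sums $a$ and $b$ in the statement. The junctions inside the wall are those of the trace of the adjacent piece. Given the sizes of all pieces, this trace is an $s_n$-chain conditioned on the length $a+y+b$. The other three walls are treated in the same way, except that a horizontal wall may lie on a primary crack and face an independent row. The four adjacent pieces or rows are distinct, so the four counts are conditionally independent. This proves (b).

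\subsection{Propositions~\ref{prop:q} and \ref{prop:wavy}}

A merging step whose cracks are parallel to a given wall passes the trace of an end piece on to that wall. A step whose cracks are perpendicular to it leaves the trace empty only if $K=1$ and the trace of the single piece is empty. For any target, a face of a crack of level $n$ is therefore empty with probability $q^{\lfloor n/2\rfloor}$. Equation~\eqref{eq:w} gives $w_n=(1-q)q^{n-1}$ for $n\leqslant M$ and $w_{M+1}=q^M$. The required fraction is $\sum_nw_nq^{\lfloor n/2\rfloor}$. It differs by at most $q^M$ from
\[
\sum_{n\geqslant1}(1-q)q^{n-1}q^{\lfloor n/2\rfloor}=\frac{(1-q)(1+q^2)}{1-q^3}.
\]
This is Eq.~\eqref{eq:q}. It equals $1-(1+q+1/q)^{-1}$, which shows the monotonicity.

For Proposition~\ref{prop:wavy}, take a smooth function $\chi$ of period 1 that has zero mean, vanishes near the integers, and satisfies $|\chi'|<1$ and $\int_0^1(1+\chi'^2)^{1/2}du=\kappa$. A smoothed zigzag has these properties. Replace an edge of length $e$ by the graph of $(e/r)\chi(ru/e)$, $0\leqslant u\leqslant e$. Here, $r$ is the least positive integer for which $e/r$ is less than every wall length of the two adjacent cells.

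The new curve has length $\kappa e$, transfers no net area between the cells, and coincides with the old edge near its ends. Its displacement is less than the distance to the nearer end of the edge, and less than half of every wall length of the adjacent cells. Inside either cell, it is therefore closer to its own wall than to the other three. Curves on the same wall lie over disjoint intervals. Hence, no two curves cross, and the proposition follows.

\end{document}
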